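\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\LPC}{LPC}
\DeclareMathOperator{\Spec}{Spec}

\title{An elementary comparison of pseudocharacters and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50, 14M35; Secondary 15A15, 16R30}
\keywords{pseudocharacters, determinants, semi-invariants, invariant theory}

\begin{document}

\begin{abstract}
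We give a self-contained proof of the theorem of Emerson and Morel that
Lafforgue's $\GL_d$-pseudocharacters are the same as Chenevier's
$d$-dimensional determinants, over an arbitrary ring. Gaussian elimination and
a computation of leading monomials replace the theorems of Donkin, Zubkov and
Vaccarino and the theory of good filtrations.
\end{abstract}

\maketitle

The pseudocharacters of Wiles (\cite{Wiles}) and Taylor (\cite{Taylor})
axiomatize the trace of a $d$-dimensional representation $\rho$ of a group
$\Gamma$. When $d!$ is not invertible, the trace retains too little
information, and two substitutes are in use. A \emph{determinant} in the sense
of Chenevier (\cite{Chenevier}) axiomatizes the function
$D_\rho=\det\circ\rho$ on the group algebra. A \emph{pseudocharacter} in the
sense of V.~Lafforgue (\cite{Lafforgue}, see also \cite{BHKT}) axiomatizes the
collection $\Theta_\rho$ of the values
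$f(\rho(\gamma_1),\ldots,\rho(\gamma_n))$ of all conjugation invariant
functions $f$. Emerson and Morel showed in \cite[Theorem~4.1]{EM} that the two
resulting functors, $\Det_{\Gamma,d}$ and $\LPC_{\Gamma,d}$, are isomorphic.
This note gives an elementary proof of their theorem.

\begin{uthm}(See Theorem~\ref{thm_main}.)
Over every commutative base ring, and for every group $\Gamma$ and every
$d\geq 1$, there is an isomorphism of functors
$\alpha:\LPC_{\Gamma,d}\ra\Det_{\Gamma,d}$ with
$\alpha(\Theta_\rho)=D_\rho$ for all representations $\rho$.
\end{uthm}

The difficulty is to evaluate an arbitrary invariant of $d\times d$ matrices
on a determinant, which requires both generators and relations for the
invariants. In \cite{EM}, the generators come from a theorem of Donkin
(\cite{Donkin}). The relations come from a theorem of Vaccarino
(\cite{Vaccarino}), which builds on work of Zubkov (\cite{Zubkov}); the book
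\cite{DP} of De Concini and Procesi gives a full account of these results.
The passage from $\mathbb{Z}$ to a general base ring uses the theorems of
Donkin and Mathieu on good filtrations. We use none of these results, and the
references below serve only to give credit.

We get the generators and the relations from a single fact about the polynomial
\[K_m(T,g)=\det(T_0\otimes g_0+\cdots+T_n\otimes g_n),\]
where the $T_i$ are $m\times m$ matrices and the $g_i$ are $d\times d$
matrices: its coefficients with respect to $T$ span the semi-invariants of
weight $m$ of $g$. Setting $g_0=1$ gives the generators. For the relations, we
exchange $T$ and $g$. A determinant $D$ extends to matrices by Gaussian
elimination, and $D(T_0+\sum T_i\gamma_i)$ is a semi-invariant of weight $d$
of $T$. It is therefore a combination of the coefficients of $K_m$ with
respect to $g$, so its own coefficients satisfy all the linear relations that
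hold for true $d\times d$ matrices.

To our knowledge, this derivation of the relations is new, but its ingredients
have a history. Over algebraically closed fields, the spanning statement is
due to Derksen and Weyman (\cite{DW}), to Domokos and Zubkov (\cite{DZ}) and,
in characteristic $0$, to Schofield and Van den Bergh (\cite{SVdB}). The
symmetry in $T$ and $g$ underlies the reciprocity of \cite{DW}. Over
$\mathbb{C}$, Heuberger and Kalashnikov (\cite[Section~5]{HK}, see also
\cite[Section~2]{Kalashnikov}) described the leading monomials of
semi-invariants by pairs of semi-standard tableaux. We use their monomial
order and their tableaux, and prove directly that the description holds over
any ring, with leading coefficients $\pm1$. The extension of $D$ to matrices
follows Dieudonn\'e's construction (\cite{Dieudonne}; see \cite{DKNP} for
power series), and Proposition~\ref{prop_P}(iii) is Higman's linearization
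trick (\cite{Higman}).

The note is organized as follows. Section~\ref{Det} extends determinants to
matrices, and Section~\ref{SI} proves the spanning statement. We combine the
two in Section~\ref{Free} to describe the determinants on a free algebra. The
comparison theorem then follows formally in Section~\ref{LPC}.

\section{Determinants of matrices over an algebra}
\label{Det}

We fix a commutative ring $A$ and an integer $d\geq1$. Algebras are
associative and unital, and the letters $B$ and $C$ denote commutative
$A$-algebras. We write $G$ for the group scheme $\GL_d$ over $A$, acting by
simultaneous conjugation on tuples of matrices. A matrix is \emph{generic} if
its entries are independent variables.

\begin{defi}[See \cite{Chenevier}]
Let $R$ be an $A$-algebra. A \emph{$B$-valued $d$-dimensional determinant} on
$R$ is a family of multiplicative maps $D:R\otimes_AC\ra B\otimes_AC$, natural
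in $C$, such that $D(c)=c^d$ for $c\in C$. These form a set $\Det_{R,d}(B)$.
For a group $\Gamma$, we put $\Det_{\Gamma,d}=\Det_{A[\Gamma],d}$.
\end{defi}

\begin{ex}
Let $R_n=A\{x_1,\ldots,x_n\}$ be the free algebra, and let
$E_n=\Of(M_d^n)^G$ be the algebra of invariants of $n$ generic $d\times d$
matrices $g_1,\ldots,g_n$. If $w$ runs through a finite set of words, the
polynomial $\det(\sum t_ww(g))$ in the variables $t_w$ has coefficients in
$E_n$. We define $\Delta(\sum c_ww)$ as its value at $t_w=c_w$. Then
$\Delta\in\Det_{R_n,d}(E_n)$, because the axioms can be checked when the $c_w$
are variables, and $\Delta$ is then the usual determinant.
\end{ex}

Let $D\in\Det_{R,d}(B)$, and let $t$ be a finite family of central variables.
Taking the limit over the rings $C=A[t]/(t)^N$, we extend $D:R[t]\ra B[t]$ to
a multiplicative map $D:R[[t]]\ra B[[t]]$. By naturality, it commutes with
substituting for $t$ polynomials over $A$ without constant term.
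If $y,z\in R[[t]]$ have no constant term, then (cf.\
\cite[Lemma~1.12]{Chenevier})
\begin{equation}\label{eq_swap}
D(1-yz)=D(1-zy).
\end{equation}
Indeed, work modulo $(t)^N$ and adjoin an invertible variable $u$. Then $u+y$
is a unit, so $1-(u+y)z$ and $1-z(u+y)$ are conjugate and have the same image
under $D$. Both images are polynomials in $u$, and we set $u=0$.

Call a square matrix $Z$ over $R[[t]]$ \emph{normalized} if its constant term
is the identity. \emph{Eliminating} an index $s$ produces the \emph{pivot}
$Z_{ss}$ and the normalized matrix
\[Z/s=(Z_{jk}-Z_{js}Z_{ss}^{-1}Z_{sk})_{j,k\neq s}.\]

\begin{lemma}\label{lemma_Gauss}
Eliminate all the indices of a normalized matrix $Z$ in turn, and let $D(Z)$
be the product of the values of $D$ on the pivots. Then $D(Z)$ does not depend
on the order of elimination, and $D(YZ)=D(Y)D(Z)$ for normalized $Y$ and $Z$.
\end{lemma}

\begin{proof}
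For the first statement, it suffices to exchange two consecutive steps. We
have $(Z/s)/s'=(Z/s')/s$, as both are obtained by subtracting from each
remaining row the unique left combination of rows $s,s'$ that clears its
entries in columns $s,s'$. If
$\left(\begin{smallmatrix}a&b\\c&h\end{smallmatrix}\right)$ is the submatrix
on $s,s'$, we are left to check that
\[D(a)D(h-ca^{-1}b)=D(h)D(a-bh^{-1}c).\]
After division by $D(a)D(h)$, this is \eqref{eq_swap} for $y=h^{-1}c$ and
$z=a^{-1}b$.

By row reduction, every normalized matrix is a product of normalized matrices
that differ from the identity in a single column. So we may assume that $Y$
differs from the identity only in column $s$. Then $Y/s=1$, $(YZ)/s=Z/s$ and
$(YZ)_{ss}=Y_{ss}Z_{ss}$, which gives the second statement.
\end{proof}

\begin{defi}
Let $T=(T_0,\ldots,T_n)$ be generic square matrices of the same size. A
polynomial $P\in B[T]$ in their entries is a \emph{semi-invariant of weight
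$k$} if, for generic $U$ and $V$,
\[P(UT_0V,\ldots,UT_nV)=\det(UV)^kP(T).\]
\end{defi}

\begin{prop}\label{prop_P}
Let $D\in\Det_{R_n,d}(B)$. For $m\geq1$ and generic $m\times m$ matrices
$T_i$, consider
\[P^D_m(T)=D(T_0+T_1x_1+\cdots+T_nx_n),\]
a power series over $B$ in the entries of $T_0-1,T_1,\ldots,T_n$.
\begin{enumerate}
\item The series $P^D_m$ is a polynomial, and a semi-invariant of weight $d$.
\item On block diagonal matrices,
$P^D_{m+m'}(T\oplus T')=P^D_m(T)P^D_{m'}(T')$.
\item The polynomials $P^D_m$, for $m\geq1$, determine $D$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (i). Let $t_1,t_2,\ldots$ be the variables in row $s$, and eliminate
$s$ last. The earlier pivots do not involve the $t_j$, and the last one is
$y_0+\sum t_jy_j$, where the $y_j$ are series in the other variables $t'$.
Modulo any power of $(t')$, the polynomial $D(t_0y_0+\sum t_jy_j)$ is
homogeneous of degree $d$ in $t_0,t_1,\ldots$. So $P^D_m$ has degree at most
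$d$ in the variables of each row, hence is a polynomial.

Now adjoin the entries of $U-1$ and $V-1$ as variables. The pivots of $U$ are
scalars with product $\det U$, so $D(U)=\det(U)^d$, and likewise for $V$.
Lemma~\ref{lemma_Gauss} gives $P^D_m(UTV)=\det(UV)^dP^D_m(T)$ as power series,
hence as polynomials.

Point (ii) is clear from the definition. For (iii), let $W$ be the set of
words of length at most $\ell$. Starting from the identity matrix indexed by
$W$, add a variable $t_w$ in position $(\emptyset,w)$ for each $w\in W$, and
put $-ux_i$ in position $(x_iw,w)$ whenever $x_iw\in W$, where $u$ is another
variable. If we eliminate the longest words first, then all pivots are $1$
except the last, which is $y=1+\sum_wt_wu^{|w|}w$. So $D(y)$ is obtained from
$P^D_{|W|}$ by a substitution that does not depend on $D$. For $\ell$ large,
any given element of $R_n\otimes_AC$ is a specialization of $y$.
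\end{proof}

\section{Semi-invariants of matrices}
\label{SI}

Let $g_i=(g_{iab})$ and $T_i=(T_{irs})$, for $0\leq i\leq n$, be generic
matrices of sizes $d$ and $m$ respectively, and let
$K_m=\det(\sum_iT_i\otimes g_i)$. Write
\[K_m=\sum_\nu k_\nu(g)\,T^\nu,\]
where $T^\nu$ runs through the monomials in the $T_{irs}$. As
$\det(1\otimes U)=\det(U)^m$, each $k_\nu$ is a semi-invariant of weight $m$.

\begin{thm}\label{thm_span}
Every semi-invariant $f\in B[g]$ of weight $m$ is a $B$-linear combination of
the $k_\nu$.
\end{thm}

We order monomials lexicographically: of two monomials, the larger is the one
with the larger exponent at the first variable where they differ.

\begin{lemma}\label{lemma_ballot}
Let $F\in B[z_1,\ldots,z_N]$ be nonzero, with $F(z_1+u,\ldots,z_N+u)=F$ for a
variable $u$. Let $z^\mu$ be its smallest monomial, and suppose that
$\deg_{z_j}F\leq\lambda_j+\mu_j$ for all $j$. Then
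\[\mu_1+\cdots+\mu_j\leq\lambda_1+\cdots+\lambda_{j-1}
\qquad(1\leq j\leq N).\]
\end{lemma}

\begin{proof}
We have $F=F(0,z_2-z_1,\ldots,z_N-z_1)$. So $\mu_1=0$ and, if $N\geq2$, then
$F=(z_2-z_1)^{\mu_2}H$ with $H$ translation invariant. The degrees of $H$ in
$z_1$ and $z_2$ are at most $\lambda_1-\mu_2$ and $\lambda_2$; in particular,
$\mu_2\leq\lambda_1$. The translation invariant polynomial
$H(z_2,z_2,z_3,\ldots,z_N)$ has degree at most $\lambda_1+\lambda_2-\mu_2$ in
$z_2$. Its value at $z_2=0$ is the coefficient of $z_1^0z_2^{\mu_2}$ in $F$,
so its smallest monomial is $z_3^{\mu_3}\cdots z_N^{\mu_N}$. Induction on $N$,
applied to this polynomial, gives the inequalities for $j\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_span}]
Order pairs and triples of integers lexicographically, and list the variables
$g_{iab}$ in the order of their indices. Let $g^e=\prod g_{iab}^{e_{iab}}$ be
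the largest monomial of $f\neq0$. We will find a $k_\nu$ with leading term
$\pm g^e$. Subtracting a multiple of it from $f$ lowers the largest monomial,
so the theorem follows by induction.

\emph{Step 1: the shape of $e$.} Put
\[p_{iab}=\sum_{(j,c)<(i,b)}e_{jac},\qquad
q_{iab}=\sum_{(j,c)<(i,a)}e_{jcb},\qquad
h_{iab}=p_{iab}+q_{iab}+e_{iab}+1.\]
We claim that
\begin{equation}\label{eq_pq}
p_{i,a+1,b}+e_{i,a+1,b}\leq p_{iab}\quad(a<d),\qquad
q_{i,a,b+1}+e_{i,a,b+1}\leq q_{iab}\quad(b<d).
\end{equation}
Fix $a<d$. For $j=(i,b)$, write $y_j=g_{iab}$ and $z_j=g_{i,a+1,b}$, and let
$\lambda_j$ and $\mu_j$ be their exponents in $g^e$. Keep only the terms of
$f$ that have the same degree as $g^e$ in each pair $(y_j,z_j)$ and in each of
the other variables. The row operation $z_j\mapsto z_j+uy_j$ (for all $j$ at
once) fixes $f$ and preserves these degrees, so it fixes the sum of the terms
kept. Setting all variables but the $z_j$ equal to $1$ does not merge any of
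these terms, and gives a translation invariant polynomial $F$ with
$\deg_{z_j}F\leq\lambda_j+\mu_j$. Its smallest monomial is $z^\mu$, because
$y_j$ precedes $z_j$ and all $y_l,z_l$ with $l>j$. Lemma~\ref{lemma_ballot}
now gives the first inequality. The second is proved in the same way, with
$j=(i,a)$, $y_j=g_{iab}$ and $z_j=g_{i,a,b+1}$.

By \eqref{eq_pq}, we have
$p_{i,a+1,b+1}+e_{i,a+1,b+1}\leq p_{i,a,b+1}=p_{iab}+e_{iab}$ and
$q_{i,a+1,b+1}=q_{i,a,b+1}+e_{i,a,b+1}\leq q_{iab}$, so
\begin{equation}\label{eq_h}
h_{i,a+1,b+1}\leq h_{iab}\qquad(a,b<d).
\end{equation}
Semi-invariance under diagonal matrices gives $\sum_{i,b}e_{iab}=m$ for each
$a$ and $\sum_{i,a}e_{iab}=m$ for each $b$. So we can define two $d\times m$
arrays, with weakly increasing rows, by
\[\mathsf{P}(a,r)=(i,b)\ \text{ if }\ 0<r-p_{iab}\leq e_{iab},\qquad
\mathsf{Q}(b,s)=(i,a)\ \text{ if }\ 0<s-q_{iab}\leq e_{iab}.\]
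By \eqref{eq_pq}, their columns are strictly increasing.

\emph{Step 2: the choice of $\nu$.}
The matrix $\sum T_i\otimes g_i$ has the entry $\sum_ig_{iab}T_{irs}$ in row
$(a,r)$ and column $(b,s)$. So a term in the full expansion of $K_m$ is given
by a set of \emph{factors} $(i,a,b;r,s)$ that uses each row and each column
once, and it contributes $\pm\prod g_{iab}T_{irs}$. We call $(i,a,b)$ the
\emph{type} of the factor. Let $\pi$ consist, for each type $\tau$, of the
$e_\tau$ factors $(\tau;r,s)$ with
\[r>p_\tau,\qquad s>q_\tau,\qquad r+s=h_\tau.\]
These factors match the cells of $\mathsf{P}$ bijectively with those of
$\mathsf{Q}$, so $\pi$ is a term. It contributes $\pm g^eT^\nu$ for some
$\nu$. It remains to show that any other term $\pi'$ with the same monomial
$T^\nu$ has a smaller monomial in $g$.

\emph{Step 3: the other terms are smaller.}
Let $\tau=(i,a,b)$ be the first type for which the factors of $\pi$ and $\pi'$
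differ. We claim that every factor $(\tau;r,s)$ of $\pi'$ satisfies
\begin{equation}\label{eq_stair}
r>p_\tau,\qquad s>q_\tau,\qquad r+s\leq h_\tau.
\end{equation}
The first two inequalities hold because the common factors of earlier type
already use the rows $(a,1),\ldots,(a,p_\tau)$ and the columns
$(b,1),\ldots,(b,q_\tau)$. They say that $\mathsf{P}(a,r)\geq(i,b)$ and
$\mathsf{Q}(b,s)\geq(i,a)$. Cancelling these common factors from $T^\nu$, we
see that $\pi$ has a factor $(i,a',b';r,s)$ with $(a',b')\geq(a,b)$. Thus
$\mathsf{P}(a',r)=(i,b')$ and $\mathsf{Q}(b',s)=(i,a')$. As $a'\geq a$, strict
increase down column $r$ of $\mathsf{P}$ gives $b'-b\geq a'-a\geq0$. Strict
increase down column $s$ of $\mathsf{Q}$ then gives $a'-a\geq b'-b$. So
$a'-a=b'-b\geq0$, and $r+s=h_{ia'b'}\leq h_\tau$ by \eqref{eq_h}.

Suppose that $\pi'$ has $l$ factors of type $\tau$. Their values of $r$ are
distinct, and so are their values of $s$. Summing over them, we get from
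\eqref{eq_stair} that
\[l(l+1)\leq\sum\big((r-p_\tau)+(s-q_\tau)\big)\leq l(e_\tau+1).\]
Hence $l\leq e_\tau$. If $l=e_\tau$, then $r+s=h_\tau$ for all these factors,
so they are those of $\pi$, contrary to the choice of $\tau$. So $l<e_\tau$,
and the monomial in $g$ of $\pi'$ is smaller than $g^e$.
\end{proof}

\section{A determinant gives a value to every invariant}
\label{Free}

For $A=\mathbb{Z}$ or a field, the next statement is the combined result of
Donkin, Zubkov and Vaccarino (see \cite[Theorem~20.24]{DP}). We obtain it for
every $A$ by applying Theorem~\ref{thm_span} twice.

\begin{thm}\label{thm_free}
For every $D\in\Det_{R_n,d}(B)$, there is a unique morphism of $A$-algebras
$\theta:E_n\ra B$ such that $D=\theta\circ\Delta$.
\end{thm}

\begin{proof}
For $m\geq1$, let $f_\nu=k_\nu(1,g_1,\ldots,g_n)\in E_n$, where the $k_\nu$
are the coefficients of $K_m$, and let $L_m$ be the $A$-span of these $f_\nu$.
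The determinant of a block matrix is the product of the determinants of its
block pivots, so $P^\Delta_m=\sum f_\nu T^\nu$. By
Proposition~\ref{prop_P}(iii), a morphism of $A$-algebras $\theta$ satisfies
$D=\theta\circ\Delta$ if and only if
\begin{equation}\label{eq_theta}
P^D_m=\sum_\nu\theta(f_\nu)T^\nu\qquad\text{for all }m\geq1.
\end{equation}
For $f\in E_n$, put
\[H_m(f)=\det(g_0)^mf(g_0^{-1}g_1,\ldots,g_0^{-1}g_n).\]
Then $H_m(f_\nu)=k_\nu$, by semi-invariance. If $m\geq\deg f$, then $H_m(f)$
is a polynomial, and a semi-invariant of weight $m$. Applying
Theorem~\ref{thm_span} over $A$ and setting $g_0=1$, we get $f\in L_m$. So
$E_n=\bigcup_mL_m$, which proves uniqueness.

We prove existence. By Proposition~\ref{prop_P}(i), $P^D_m\in B[T]$ is a
semi-invariant of weight $d$. As $K_m=\det(\sum g_i\otimes T_i)$, we may apply
Theorem~\ref{thm_span} with $(g,d)$ and $(T,m)$ exchanged: $P^D_m$ is a
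$B$-linear combination of the coefficients of $K_m$ with respect to $g$. In
other words, there is an $A$-linear map $\varphi_m:A[g]\ra B$ such that
$P^D_m=\sum\varphi_m(k_\nu)T^\nu$. The $A$-linear map
$\theta_m=\varphi_m\circ H_m:L_m\ra B$ then satisfies
$P^D_m=\sum\theta_m(f_\nu)T^\nu$.

Comparing coefficients in Proposition~\ref{prop_P}(ii), for $\Delta$ and for
$D$, we find that $L_mL_{m'}\subset L_{m+m'}$ and
\[\theta_{m+m'}(ff')=\theta_m(f)\theta_{m'}(f')\qquad(f\in L_m,\ f'\in L_{m'}).\]
The coefficient of $T_0^d$ is $1$ in both $P^\Delta_1$ and $P^D_1$, so
$1\in L_1$ and $\theta_1(1)=1$. Hence $L_m\subset L_{m+1}$, the map
$\theta_{m+1}$ extends $\theta_m$, and together these maps form a morphism of
$A$-algebras $\theta:E_n\ra B$ satisfying \eqref{eq_theta}.
\end{proof}

\section{Comparison with Lafforgue's pseudocharacters}
\label{LPC}

A tuple $w=(w_1,\ldots,w_l)$ of nonempty words in $x_1,\ldots,x_n$ defines a
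morphism $G^n\ra G^l$ and, for a group $\Gamma$, a map $\Gamma^n\ra\Gamma^l$.
We denote both by $w$.

\begin{defi}[See \cite{Lafforgue} Proposition~11.7 and \cite{BHKT}
Definition~4.1]
A \emph{$B$-valued pseudocharacter} of a group $\Gamma$ is a family of
morphisms of $A$-algebras $\Theta_\gamma:\Of(G^n)^G\ra B$, for $n\geq1$ and
$\gamma\in\Gamma^n$, such that
\begin{equation}\label{eq_LPC}
\Theta_{w(\gamma)}(f)=\Theta_\gamma(f\circ w)\qquad(f\in\Of(G^l)^G)
\end{equation}
when $w$ is a tuple of letters, and when
$w=(x_1,\ldots,x_{n-2},x_{n-1}x_n)$. These families form the set
$\LPC_{\Gamma,d}(B)$. Replacing $\Gamma$ by a set $X$ and keeping only the
condition for tuples of letters, we get $\LPC^1_{X,d}(B)$.
\end{defi}

In \cite{EM}, $\Theta_\gamma(f)$ is written $\Theta_n(f)(\gamma)$, and the two
conditions are called (LPC1) and (LPC2). Every tuple of nonempty words is a
composite of tuples of these two kinds, so a pseudocharacter of a group
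satisfies \eqref{eq_LPC} for all $w$. A morphism $\rho:\Gamma\ra G(B)$ (resp.\
a map $\rho:X\ra G(B)$) gives the family $\Theta_\rho$ of the evaluations at
the points $(\rho(\gamma_1),\ldots,\rho(\gamma_n))$, and the determinant
$D_\rho=\det\circ\rho$ on $A[\Gamma]$ (resp.\ on the free algebra $A\{X\}$).

We can now prove both parts of \cite[Theorem~4.1]{EM}.

\begin{thm}\label{thm_main}
Let $X$ be a set and $\Gamma$ be a group. The formula
\[\alpha(\Theta)(p(\gamma))=(\Theta_\gamma\circ\Delta)(p)
\qquad(p\in R_n\otimes_AC)\]
defines morphisms of functors $\alpha^1_X:\LPC^1_{X,d}\ra\Det_{A\{X\},d}$ and
$\alpha_\Gamma:\LPC_{\Gamma,d}\ra\Det_{\Gamma,d}$, which are natural in $X$
and $\Gamma$ and send $\Theta_\rho$ to $D_\rho$. Moreover:
\begin{enumerate}
\item The morphism $\alpha^1_X$ identifies with the morphism
$\Spec\Of(G^X)^G\ra\Spec\Of(M_d^X)^G$ given by restriction of functions. It is
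injective, and its image on $B$-points consists of the $D$ such that
$D(x)\in B^\times$ for all $x\in X$.
\item The morphism $\alpha_\Gamma$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The functions $\det g_i$ are invariant, and are not zero divisors over any
ring, so $\Of(G^n)^G$ is the localization of $E_n$ at their product. By
Theorem~\ref{thm_free}, giving $\Theta_\gamma$ is therefore the same as giving
a determinant $D_\gamma=\Theta_\gamma\circ\Delta$ on $R_n$ such that the
$D_\gamma(x_i)$ are units. Both sides of \eqref{eq_LPC} are morphisms of
algebras in $f$. So, by the uniqueness in Theorem~\ref{thm_free},
condition~\eqref{eq_LPC} is equivalent to
\begin{equation}\label{eq_D}
D_{w(\gamma)}(p)=D_\gamma(p(w_1,\ldots,w_l))\qquad(p\in R_l\otimes_AC).
\end{equation}

We prove (i). An element of $C\{X\}$ involves finitely many letters, so a
family of determinants $D_\gamma$ satisfying \eqref{eq_D} for tuples of
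letters is the same as a determinant $D$ on $A\{X\}$, by the rule
$D(p(\gamma))=D_\gamma(p)$. This shows that $\alpha^1_X$ is well defined and
injective, with the stated image. Similarly, a function on $M_d^X$ or $G^X$
involves finitely many matrices. So a family of morphisms $E_n\ra B$ (resp.\
$\Of(G^n)^G\ra B$) satisfying \eqref{eq_LPC} for tuples of letters is the same
as a morphism $\Of(M_d^X)^G\ra B$ (resp.\ $\Of(G^X)^G\ra B$). With
Theorem~\ref{thm_free}, this gives the identification of $\alpha^1_X$.

We prove (ii). A determinant $D$ on $A[\Gamma]$ is determined by the family
$D_\gamma(p)=D(p(\gamma))$. This family satisfies \eqref{eq_D}, and the
$D_\gamma(x_i)=D(\gamma_i)$ are units. Conversely, given a family $(D_\gamma)$
with these two properties, define $D:C[\Gamma]\ra B\otimes_AC$ by
\[D\Big(\sum c_i\gamma_i\Big)=D_\gamma\Big(\sum c_ix_i\Big).\]
By \eqref{eq_D} for tuples of letters, the right side does not change if we
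reorder the terms, collect them or add zero terms. So $D$ is well defined, and
it is natural in $C$. If $p=\sum c_jw_j$ has no constant term, then
\[D(p(\gamma))=D_{w(\gamma)}\Big(\sum c_jx_j\Big)=D_\gamma(p).\]
Any two elements of $C[\Gamma]$ are of this form with the same $\gamma$, so
$D$ is multiplicative. For an arbitrary $p$, we apply the last formula to
$px_1$ and cancel the unit $D(\gamma_1)=D_\gamma(x_1)$, which gives
$D(p(\gamma))=D_\gamma(p)$ again. In particular, $D(c)=c^d$ for $c\in C$. So
$D$ is a determinant that induces the given family, and $\alpha_\Gamma$ is
well defined and bijective.

In both cases, naturality is clear from the formula for $\alpha$. If
$\Theta=\Theta_\rho$, then the right side of that formula is
$\det p(\rho(\gamma_1),\ldots,\rho(\gamma_n))$, so
$\alpha(\Theta_\rho)=D_\rho$.
\end{proof}

\end{document}
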